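\documentclass[12pt]{amsart}

\def\ep{\varepsilon}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\dist{\text{\rm dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\baselineskip=15pt

\title[Bergman spaces and omitted hypersurfaces]
{The theorems of Carleson and Wiegerinck\\
for linearly convex domains\\
and complements of algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bergman space of a plane domain is either trivial or infinite
dimensional, and the logarithmic capacity of the complement decides
which. For pseudoconvex domains in $\C^n$ this dichotomy was recently
shown to fail. We prove that it holds whenever the algebraic
hypersurfaces disjoint from the domain cover a non-pluripolar set
or cover the boundary. In the second case we decide between the two
alternatives by a capacity condition. In particular, we solve
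Wiegerinck's problem and extend Carleson's theorem for all weakly
linearly convex domains in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A^2(\Omega)$ be the space of square integrable holomorphic
functions in a domain $\Omega\subset\C^n$. For $n=1$ it is nontrivial
exactly when $\C\setminus\Omega$ is not polar (Carleson \cite{C}), and
it is then infinite dimensional (Wiegerinck \cite{W}). This raises two
questions in several variables: when is $A^2(\Omega)\neq\{0\}$, and is
its dimension always $0$ or $\infty$? For pseudoconvex domains the
second one is known as Wiegerinck's problem, see \cite{JP}. Among such
domains the answer is positive for Reinhardt domains \cite{E},
complete Hartogs domains over $\C$ \cite{J} and balanced domains in
$\C^2$ \cite{PZ}. Sufficient conditions for infinite dimension were
given in \cite{GHH}, \cite{BZ} and \cite{Bo}. However, Yuan \cite{Y}
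recently constructed pseudoconvex domains with $\dim A^2(\Omega)=1$
for every $n\geq 2$.

We will answer both questions for a class of domains which contains
all plane domains and involves no symmetry or boundary regularity.
We begin with the dichotomy.

\begin{thm}\label{thm1}
Let $\Omega$ be a pseudoconvex domain in $\C^n$. If the union of all
algebraic hypersurfaces disjoint from $\Omega$ is not pluripolar, then
$A^2(\Omega)$ is trivial or infinite dimensional.
\end{thm}

The threshold is optimal: deleting a closed pluripolar union of
algebraic hypersurfaces from Yuan's domain changes neither its
pseudoconvexity nor its Bergman space.

To tell which alternative occurs we measure families of hypersurfaces
by logarithmic capacity. Fix a hermitian product on the space
$\mathcal P_d$ of polynomials of degree at most $d$. We represent
points of the projective space $\P(\mathcal P_d)$ by unit vectors and
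put $\dist(P,Q)=||Q-\langle Q,P\rangle P||$. A Borel subset of
$\P(\mathcal P_d)$ has {\sl capacity zero} if it carries no
probability measure $\mu$ of finite energy
  $$\iint\log\frac 1{\dist(P,Q)}\,d\mu(P)\,d\mu(Q).$$
For $d\geq 1$ set
  $$E_d:=\{P\in\P(\mathcal P_d)\colon P\text{ is irreducible},\
     \deg P=d,\ P\text{ has no zeros in }\Omega\}.$$

Let $\pi$ be a dominant rational map from $\C^n$ to $\C^k$,
$0\leq k\leq n$, and let $U$ be the Zariski open set where it is
a holomorphic submersion. The connected components of the fibers of
$\pi|_U$ will be called {\sl leaves}. By Stein factorization and
generic smoothness all leaves over general points have the same
geometric genus (the dimension of the space of holomorphic forms of
top degree on a smooth compactification). We denote it by $p_g(\pi)$;
it is $0$ for $k=0$ and $1$ for $k=n$. Write
$d\pi=d\pi_1\wedge\dots\wedge d\pi_k$. An irreducible polynomial $P$
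is {\sl vertical} if $dP\wedge d\pi=0$ at all points of
$U\cap\{P=0\}$, and {\sl horizontal} otherwise.

\begin{thm}\label{thm2}
Let $\Omega$ be a pseudoconvex domain in $\C^n$ such that every
boundary point outside a pluripolar set lies on an algebraic
hypersurface disjoint from $\Omega$. Then $A^2(\Omega)=\{0\}$ if and
only if there is a dominant rational map $\pi$ with $p_g(\pi)=0$ such
that for every $d$ the horizontal elements of $E_d$ form a set of
capacity zero. Otherwise $\dim A^2(\Omega)=\infty$.
\end{thm}

For $n=1$ only $k=0$ is possible and $E_1$ is $\C\setminus\Omega$, so
we recover the results of Carleson and Wiegerinck. For $n\geq 2$ the
genus does matter. If $D$ is a plane domain with non-polar complement,
then by Proposition \ref{fib} below the Bergman space of
$\{z_1z_2\in D\}$ is trivial and that of $\{z_2^2-z_1^3\in D\}$ is not.

A domain is {\sl weakly linearly convex} if every boundary point lies
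on a complex affine hyperplane disjoint from it, see \cite{APS}. Such
domains are pseudoconvex. They include convex and $\C$-convex domains,
all plane domains and their products. In this class the criterion
becomes explicit.

\begin{thm}\label{thm3}
For a weakly linearly convex domain $\Omega\subset\C^n$ the following
conditions are equivalent:

i) there is $w\in\Omega$ such that $L\setminus\Omega$ is not polar in
$L$ for every complex line $L$ through $w$;

ii) $E_1\setminus(\Lambda_1\cup\dots\cup\Lambda_q)$ does not have
capacity zero whenever $\Lambda_j\subset\P(\mathcal P_1)$ are
projective subspaces with $\dim\Lambda_1+\dots+\dim\Lambda_q<n$;

iii) $A^2(\Omega)\neq\{0\}$;

iv) $\dim A^2(\Omega)=\infty$;

v) some plurisubharmonic function in $\Omega$ is bounded from above
and strictly plurisubharmonic near a point.

\noindent Moreover, functions in $A^2(\Omega)$ take arbitrarily
prescribed finite jets at any finite set of points $w$ as in i). In
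particular, at every such point the Bergman kernel is positive and the
Bergman metric is positive definite.
\end{thm}

The closest earlier result we know concerns $\C$-convex domains. Such
a domain either splits off a factor $\C$ or is biholomorphic to a
bounded one \cite{NPZ}. This approach is not available here, since a
domain satisfying i) may have no nonconstant bounded holomorphic
functions.

In contrast to the case $n=1$, the kernel can vanish at points not
satisfying i). The map $(z_2/z_1,z_2/(z_1-1))$ sends the domain
$\{|z_2|<\min(|z_1|,|z_1-1|)\}$ birationally to the bidisc, so all
functions in its Bergman space vanish, with the Jacobian, on
$\{z_2=0\}$.

The proofs use the potentials $\int\log|P|\,d\mu(P)$ of measures on
$E_d$, which for hyperplanes were studied by Molzon, Shiffman and
Sibony \cite{MSS}. In the plane one takes an equilibrium measure and
its potential is bounded from below. For $n\geq 2$ a measure of finite
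energy can have a potential with poles at points where many of the
hypersurfaces meet or nearly meet. The main step is to cancel these
poles (Proposition \ref{key}). It rests on a count of Monge-Amp\`ere
mass on the contact set of an envelope, a technique taken from Darvas,
Di Nezza and Lu \cite{DDL}.

Our results do not decide the dichotomy for all balanced domains in
higher dimensions. Nor do they answer the question from \cite{Y}
whether a finite dimension greater than one occurs in $\C^2$.

\section{Families of hypersurfaces}

Throughout, $dd^c=(i/\pi)\partial\bar\partial$, and plurisubharmonic
(psh) functions are not identically $-\infty$. By the Hurwitz theorem
the polynomials without zeros in $\Omega$ form a compact subset of
$\P(\mathcal P_d)$. The irreducible ones of degree $d$ form an open
set, and so do the horizontal ones among them. Hence $E_d$ and its
horizontal part are $\sigma$-compact.

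\begin{lem}\label{evans}
If a $\sigma$-compact set $E\subset\P(\mathcal P_d)$ has capacity zero,
then $\bigcup_{P\in E}\{P=0\}$ is pluripolar.
\end{lem}

\begin{proof}
We may assume that $E$ is compact and infinite. We use the classical
construction of an Evans potential. Put $\kappa=-\log\dist\geq 0$ and
let $Q_1,\dots,Q_m\in E$ minimize
  $$e_m=\frac 1{m(m-1)}\sum_{i\neq j}\kappa(Q_i,Q_j).$$
Let $\nu_m$ be the uniform probability measure on these points. Then
$e_m\to\infty$, for otherwise a weak limit point of $\nu_m$ would have
finite energy. For $P\in E$ minimality gives
$\sum_{j\neq i}\kappa(P,Q_j)\geq\sum_{j\neq i}\kappa(Q_i,Q_j)$, and
summing over $i$ we get $\int\kappa(P,\cdot)\,d\nu_m\geq e_m$. So for
a suitable sequence $m_i$ the measure $\nu=\sum_{i\geq 1}2^{-i}\nu_{m_i}$
satisfies $\int\kappa(P,\cdot)\,d\nu=\infty$ for all $P\in E$.

The functions $\log|Q|$, $||Q||=1$, are locally uniformly bounded from
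above and bounded in $L^1_{loc}$, so $u=\int\log|Q|\,d\nu(Q)$ is psh.
If $P\in E$ and $P(z)=0$, then $|Q(z)|\leq C(z)\,\dist(P,Q)$, and thus
$u(z)=-\infty$.
\end{proof}

A linear subspace $V\subset\mathcal P_d$ will be called
{\sl essential} if $E_d\cap\P(V)$ carries a probability measure of
finite energy which vanishes on all hyperplanes of $\P(V)$. Such a
measure has no atoms, so $\dim V\geq 2$. Taking a subspace of minimal
dimension among those of positive measure we see that
\begin{equation}\label{ess}
 \begin{gathered}
 \text{every nonzero measure of finite energy on $E_d$}\\
 \text{charges $\P(V)$ for some essential $V\subset\mathcal P_d$.}
 \end{gathered}
\end{equation}

\section{Construction of a negative plurisubharmonic function}

The goal of this section is the following.

\begin{prop}\label{key}
Let $P_0,\dots,P_m$ be an orthonormal basis of an essential subspace
$V\subset\mathcal P_d$, let $\rho_V=\frac 12\log\sum|P_i|^2$ and
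$0<\delta<1$. Then there are a psh function $\Psi\leq\rho_V$ in $\C^n$
and a pluriharmonic function $h$ in $\Omega$ such that
  $$\varphi:=(1-\delta)\rho_V+\delta\Psi-h\leq 0\ \ \text{ in }\Omega.$$
Outside a proper algebraic subset, $\varphi$ depends only on
$[P_0:\dots:P_m]$.
\end{prop}

We first prove a lemma on envelopes. Let $X$ be a connected projective
manifold of dimension $k\geq 1$ and $\theta$ a smooth closed
semipositive $(1,1)$-form with $M:=\int_X\theta^k>0$. Write
$\theta_u=\theta+dd^cu$. The average of $N$ nonpositive $\theta$-psh
functions lies below $N^{-1}$ times their minimum. For functions of
finite Dirichlet energy the exponent improves to $1/2$.

\begin{lem}\label{env}
Let $u_1,\dots,u_N$ be $\theta$-psh functions, each a decreasing limit
of smooth nonpositive $\theta$-psh functions, such that
\begin{equation}\label{dir}
  \int_X(-u_j)\,\theta_{u_j}\wedge\theta^{k-1}<\infty.
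\end{equation}
Then there is a $\theta$-psh function $\psi$ with
  $$\psi\leq\frac 1{k\sqrt N}\,\min_j u_j.$$
\end{lem}

\begin{proof}
Let $v_j$ be smooth and $\theta$-psh, $u_j\leq v_j\leq 0$. Integrating
by parts we get
\begin{align*}
  \int_X(-v_j)\,\theta_{v_j}\wedge\theta^{k-1}
   &\leq\int_X(-u_j)\,\theta_{v_j}\wedge\theta^{k-1}\\
   &=\int_X(v_j-u_j)\,\theta^k
      +\int_X(-v_j)\,\theta_{u_j}\wedge\theta^{k-1}\\
   &\leq\int_X(-u_j)\,(\theta+\theta_{u_j})\wedge\theta^{k-1}.
\end{align*}
Hence, with a constant $A$ independent of the choice of $v_j$,
\begin{equation}\label{unif}
  \sum_j\int_X(-v_j)\,(\theta+k\theta_{v_j})\wedge\theta^{k-1}\leq A.
\end{equation}

Put $\ep=1/(k\sqrt N)$ and let $\psi$ be the largest $\theta$-psh
function below the continuous function $\ep\min_jv_j$. It is bounded.
We use two standard facts of pluripotential theory (see \cite{BT},
\cite{GZ}). First, by balayage $\theta_\psi^k$ is carried by the
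contact set $\{\psi=\ep\min_jv_j\}$. Second, if $\psi\leq v$ are
bounded and $\theta$-psh, then $\theta_\psi^k\leq\theta_v^k$ on
$\{\psi=v\}$. We apply the latter to $v=\ep v_j$.

Suppose that $s:=-\sup_X\psi>0$. On $\{\psi=\ep v_j\}$ we have
$v_j\leq -s$, and so
  $$M=\int_X\theta_\psi^k\leq\sum_j\int_{\{v_j\leq -s\}}
      \big((1-\ep)\theta+\ep\theta_{v_j}\big)^k.$$
Expand the power. By \eqref{unif} the terms of degree $0$ and $1$ in
$\theta_{v_j}$ contribute at most $A/s$ in total. Since
$\int_X\theta_{v_j}^i\wedge\theta^{k-i}=M$, the remaining ones
contribute at most
  $$NM\sum_{i=2}^k\binom ki\ep^i(1-\ep)^{k-i}
     \leq NM\binom k2\ep^2\leq\frac M2.$$
Therefore $\sup_X\psi\geq -2A/M$. When the $v_j$ decrease to $u_j$,
the envelopes decrease, and by this bound their limit is not
identically $-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $B$ be the common zero set of $V$; it is disjoint from $\Omega$.
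Let $Z\subset\P^m$ be the closure of the image of
$\Phi=[P_0:\dots:P_m]\colon\C^n\setminus B\to\P^m$. It is irreducible,
of dimension $k\geq 1$, and lies in no hyperplane. Take a resolution of
singularities $\sigma\colon X\to Z$ and let $\theta$ be the pull-back
of the Fubini-Study form $dd^c\log|x|$. For a unit vector
$Q=\sum c_iP_i$ put
  $$\ell_Q(x)=\sum c_ix_i,\ \ \ \
     g_Q=\log\frac{|\ell_Q(x)|}{|x|}\circ\sigma\leq 0.$$
The $g_Q$ are $\theta$-psh and bounded in $L^1(X)$, and
$\theta_{g_Q}=[H_Q]$, where $H_Q$ is the divisor of
$\ell_Q\circ\sigma$. For a probability measure $\nu$ on $\P(V)$ set
$u_\nu=\int g_Q\,d\nu(Q)$, so that
$\theta_{u_\nu}=\int[H_Q]\,d\nu(Q)$. Replacing $|\ell_Q|^2$ by
$(1-\eta)|\ell_Q|^2+\eta|x|^2$ and letting $\eta\downarrow 0$ we see
that $u_\nu$ is a decreasing limit of smooth nonpositive $\theta$-psh
functions.

Let $\mu$ be a measure from the definition of an essential subspace.
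We claim that
\begin{equation}\label{fin}
  e(P):=\int_X(-u_\mu)\,[H_P]\wedge\theta^{k-1}<\infty
     \ \ \text{ for $\mu$-almost all }P.
\end{equation}
The image of $\Phi$ contains $Z\setminus Z'$ for a proper subvariety
$Z'$. Since $\mu$ vanishes on hyperplanes, for almost every $P\in E_d$
the form $\ell_P$ vanishes identically on no component of $Z'$. Fix
such a $P$. The set $Z_P=Z\cap\{\ell_P=0\}$ has pure dimension $k-1$,
so $Z_P\setminus Z'$ is dense in it. Thus $Z_P$ is the closure of
$\Phi(\{P=0\}\setminus B)$, and in particular it is irreducible. If
$R\in V$ and $\ell_R=0$ on $Z_P$, then $R=0$ on $\{P=0\}$. As $P$ is
irreducible of degree $d$, this forces $R\in\C P$.

The only components of $H_P$ charged by $[H_P]\wedge\theta^{k-1}$ are
those mapped by $\sigma$ onto $Z_P$. On each of them the suprema of
$g_R$, for unit vectors $R\perp P$, are bounded from below, by the
previous paragraph and compactness. Hence these $g_R$ are bounded in
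$L^1$ on a desingularization of the component, and
  $$\int_X(-g_R)\,[H_P]\wedge\theta^{k-1}\leq C_P.$$
Every unit vector $Q\in V$ can be written as
$\langle Q,P\rangle P+\dist(P,Q)R$ with such an $R$, and then
$g_Q=\log\dist(P,Q)+g_R$ on $H_P$. Therefore
  $$e(P)\leq C_P+M\int\log\frac 1{\dist(P,Q)}\,d\mu(Q),$$
and \eqref{fin} follows because $\mu$ has finite energy.

Let $\mu'$ be the restriction of $\mu$ to a set of positive measure on
which $e$ is bounded. Fix $N\geq(mk/\delta)^2$. The support of $\mu'$
is not contained in a finite union of hyperplanes, so it contains
points $Q_1,\dots,Q_N$ any $m+1$ of which are linearly independent. By
compactness there are $c\in(0,1)$ and neighborhoods $D_j$ of $Q_j$
with the following property: for every $x\in\P^m$ and all but at most
$m$ indices $j$ we have $|\ell_Q(x)|\geq c|x|$ for all $Q\in D_j$.
Let $\nu_j$ be the normalized restriction of $\mu'$ to $D_j$, let
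$u_j=u_{\nu_j}$ and $\nu=N^{-1}\sum\nu_j$. Then
\begin{equation}\label{over}
  u_\nu\geq\frac mN\,\min_ju_j+\log c.
\end{equation}
Since $\nu_j\leq C\mu$, we have $-u_j\leq -Cu_\mu$, and the integral
in \eqref{dir} is at most $C\int e\,d\nu_j<\infty$. Let $\psi\leq 0$
be given by Lemma \ref{env}. By \eqref{over} and the choice of $N$,
\begin{equation}\label{dom}
  \delta\psi\leq\frac mN\,\min_ju_j\leq u_\nu-\log c.
\end{equation}

Outside a proper algebraic subset of $\C^n$ the map
$\sigma^{-1}\circ\Phi$ is a holomorphic submersion, and there
$\Psi:=\psi\circ\sigma^{-1}\circ\Phi+\rho_V$ is psh and at most
$\rho_V$. It therefore extends to a psh function in $\C^n$. The
support of $\nu$ is a compact set of polynomials without zeros in
$\Omega$, so $h:=\int\log|Q|\,d\nu(Q)-\log c$ is pluriharmonic in
$\Omega$. Outside the same algebraic set
  $$\varphi=(\delta\psi-u_\nu+\log c)\circ\sigma^{-1}\circ\Phi.$$
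By \eqref{dom} the psh function $\varphi$ is nonpositive almost
everywhere in $\Omega$, hence everywhere.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $\pi$ and $U$ be as in the introduction. For $c\in\C^k$ put
$Y_c=\Omega\cap U\cap\pi^{-1}(c)$ and let $A^2(Y_c)$ be the space of
$f\in\mathcal O(Y_c)$ with
  $$||f||_c^2:=\int_{Y_c}\frac{|f|^2}{|d\pi|^2}\,dV<\infty.$$
Here $dV$ is the induced volume (the counting measure if $k=n$). The
map $f\mapsto f\,dz_1\wedge\dots\wedge dz_n/d\pi$ identifies
$A^2(Y_c)$ with the space of square integrable holomorphic forms of
top degree on $Y_c$. By the co-area formula
\begin{equation}\label{coarea}
  \int_\Omega|f|^2\,d\lambda=\int_{\C^k}||f||_c^2\,d\lambda(c).
\end{equation}

\begin{prop}\label{zero}
Assume that $p_g(\pi)=0$ and that $\partial\Omega$ is covered by a
pluripolar set $S$ and by zero sets of vertical elements of
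$\bigcup_dE_d$. Then $A^2(\Omega)=\{0\}$.
\end{prop}

\begin{proof}
Let $P$ be vertical. In local coordinates $(\pi,y)$ in $U$ the
derivatives $\partial P/\partial y_i$ vanish on $\{P=0\}$, so they are
holomorphic multiples of $P$. Hence on each leaf $P$ vanishes either
identically or nowhere. Consequently, if a leaf $F$ meets $\Omega$,
then $F\cap\partial\Omega\subset S$.

By the Fubini theorem, for almost every $c$ the set $S$ meets every
leaf $F$ over $c$ in a pluripolar subset of $F$. A closed pluripolar
set does not disconnect $F$. So if $F$ meets $\Omega$, then
$F\setminus\Omega=F\cap\partial\Omega$ is closed and pluripolar in
$F$. Such sets are removable for square integrable holomorphic
functions \cite{S}. A square integrable holomorphic form of top degree
on $F\cap\Omega$ thus extends to $F$, and then to a smooth
compactification of $F$. It follows that $A^2(Y_c)=\{0\}$ for almost
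every $c$, and we conclude by \eqref{coarea}.
\end{proof}

We will use the Ohsawa-Takegoshi theorem \cite{OT} in the following
form.

\medskip
{\sl Let $\Omega$ be pseudoconvex, $s\colon\Omega\to\C^k$ holomorphic
with $0$ a regular value, and $Y=s^{-1}(0)$. Let $\phi,\tau$ be psh in
$\Omega$ with $\phi+\log|s|$ bounded from above. If
$f\in\mathcal O(Y)$ and
  $$\int_Y\frac{|f|^2e^{-\tau-2k\phi}}
      {|ds_1\wedge\dots\wedge ds_k|^2}\,dV<\infty,$$
then $f$ has an extension $\tilde f\in\mathcal O(\Omega)$ with
$\int_\Omega|\tilde f|^2e^{-\tau}d\lambda<\infty$.}
\medskip

For smooth weights this is the Ohsawa-Takegoshi-Manivel theorem of
\cite{D1}, with $s$ regarded as a section of the trivial bundle with
the seminegatively curved metric $e^{2\phi}$. The constant in the
estimate depends only on $k$ and on the upper bound of
$\phi+\log|s|$, so the general case follows by exhaustion and
regularization.

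Let $V_1,\dots,V_q$, $q\geq 1$, be essential subspaces, possibly of
different degrees. In each of them choose an orthonormal basis
$P_0,\dots,P_m$ such that $P_0$ has no zeros in $\Omega$, and let $r$
be the map whose components are all the resulting quotients $P_i/P_0$.
It is holomorphic in $\Omega$. A maximal algebraically independent
system $\pi=(\pi_1,\dots,\pi_k)$ of components of $r$ will be called a
{\sl map associated with} $V_1,\dots,V_q$. Note that $k\geq 1$ and
that $r$ is constant on the leaves.

\begin{prop}\label{fib}
Let $\Omega$ be pseudoconvex and let $\pi$ be associated with
$V_1,\dots,V_q$. If $A^2(Y_c)=\{0\}$ for almost every $c$, then
$A^2(\Omega)=\{0\}$. Otherwise $\dim A^2(\Omega)=\infty$.
\end{prop}

\begin{proof}
The first statement follows from \eqref{coarea}. For the second, apply
Proposition \ref{key} with $\delta=1/2$ to $V=V_j$ and set
  $$\phi_j=\Psi-2h+\log|P_0|
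     =2\varphi-\frac 12\log\sum_{i=0}^m|P_i/P_0|^2.$$
Then $\phi=\sum\phi_j$ is psh in $\Omega$,
\begin{equation}\label{grow}
  \phi+\frac 12\log(1+|r|^2)\leq 0,
\end{equation}
and outside a proper algebraic set $\phi$ depends only on $r$.

Almost every $c$ is a regular value of $\pi|_\Omega$ such that this
algebraic set and $\{\phi=-\infty\}$ have measure zero in $Y_c$. For
such a $c$ and a leaf $F$ over it, $\phi$ is equal to a finite
constant almost everywhere on $F\cap\Omega$, and hence everywhere on
it. There are finitely many leaves over $c$, so $\phi$ is bounded on
$Y_c$.

By assumption we can choose distinct points $c_1,c_2,\dots$ with these
properties and nonzero $f_l\in A^2(Y_{c_l})$. We apply the extension
theorem with $s=\pi-c_l$ and
  $$\tau=2k\sum_{j<l}\big(\phi+\log|\pi-c_j|\big).$$
Both $\phi+\log|s|$ and $\tau$ are bounded from above by \eqref{grow},
and $\tau+2k\phi$ is bounded on $Y_{c_l}$. We obtain an extension
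$\tilde f_l\in A^2(\Omega)$ of $f_l$ for which
$|\tilde f_l|^2|\pi-c_j|^{-2k}$, $j<l$, is locally integrable. Thus
$\tilde f_l$ vanishes on $Y_{c_j}$ for $j<l$ but not identically on
$Y_{c_l}$, and the functions $\tilde f_l$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{evans} some $E_d$ does not have capacity zero. By
\eqref{ess} there is an essential subspace, and Proposition \ref{fib}
applies.
\end{proof}

In the next proof we need a simple observation. Let $P$ be irreducible
of degree $d$ and $Q\in\mathcal P_d\setminus\C P$. At a general point
of $\{P=0\}$ we have $Q\neq 0$ and $d(P/Q)=dP/Q$. Therefore
\begin{equation}\label{vert}
  d(P/Q)\wedge d\pi\equiv 0\ \ \Longrightarrow\ \ P\text{ is vertical}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
If a map as in the statement exists, then $A^2(\Omega)=\{0\}$ by Lemma
\ref{evans} and Proposition \ref{zero}. Assume that none exists. Among
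the maps associated with finite families of essential subspaces choose
$\pi$ with the largest $k$; if there are no essential subspaces, take
$k=0$. By maximality $d(P/Q)\wedge d\pi\equiv 0$ whenever $P$ and $Q$
are nonzero elements of a common essential subspace. By \eqref{vert},
all elements of $E_d$ lying in an essential subspace of $\mathcal P_d$
are vertical. By \eqref{ess} the horizontal elements of $E_d$ then
form a set of capacity zero.

Our assumption now gives $p_g(\pi)>0$, and in particular $k\geq 1$.
Holomorphic forms of top degree on a smooth compactification of a leaf
are square integrable. Hence $A^2(Y_c)\neq\{0\}$ for almost every $c$
in the nonempty open set $\pi(\Omega\cap U)$, and
$\dim A^2(\Omega)=\infty$ by Proposition \ref{fib}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section essential subspaces are those of $\mathcal P_1$. Let
$\Sigma$ be the set of points of $\C^n$ at which the forms
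$P\,dQ-Q\,dP$, with $P,Q$ in a common essential subspace, do not span
the cotangent space. It is algebraic. We will compare all five
conditions with
\begin{equation}\label{star}
  \Sigma\neq\C^n,
\end{equation}
proving i)$\Rightarrow$\eqref{star}$\Rightarrow$v)$\Rightarrow$i) and
\eqref{star}$\Rightarrow$iv)$\Rightarrow$iii)$\Rightarrow$ii)$\Rightarrow$\eqref{star}.

\medskip
{\sl A point $w$ as in i) does not belong to $\Sigma$.} Let
$w\in\Omega\cap\Sigma$ and let $v\neq 0$ be annihilated at $w$ by all
the forms above. The function $t(P)=-dP(v)/P(w)$ is Lipschitz on the
compact set $K=E_1\cup\{1\}\subset\P(\mathcal P_1)$, and it is
constant on $K\cap\P(V)$ for every essential $V$. Suppose that $t(K)$
is not polar. It then carries a probability measure $\nu$ of finite
energy, and $\nu=t_*\mu$ for a probability measure $\mu$ on $K$. Since
$t$ is Lipschitz, $\mu$ has finite energy too. By \eqref{ess} the
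measure $\nu$ has an atom, which is impossible.

So $t(K)$ is polar. If $w+\zeta v\in\partial\Omega$, then
$1/\zeta\in t(K)$ by weak linear convexity. The line $L=w+\C v$ thus
meets $\partial\Omega$ in a closed polar set, which cannot disconnect
it. Hence $L\setminus\Omega$ is polar.

\medskip
{\sl Jets can be prescribed at distinct points
$w_1,\dots,w_l\in\Omega\setminus\Sigma$.} Choose essential
$V_1,\dots,V_q$ whose forms $P\,dQ-Q\,dP$ span the cotangent space at
each $w_j$. Then $\rho=\sum\rho_{V_i}$ is smooth and psh in $\Omega$
and strictly psh near each $w_j$. Adding the functions from
Proposition \ref{key} we get, for every $\delta\in(0,1/2]$,
  $$\varphi=(1-\delta)\rho+\delta\Psi-h\leq 0\ \ \text{ in }\Omega.$$
Here $h$ is pluriharmonic in $\Omega$ and $\Psi\leq q\log^+|z|+C$ is
psh in $\C^n$, so the Lelong numbers of $\Psi$ are at most $q$. This
already shows that \eqref{star} implies v).

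Let $\chi_j$ be cut-off functions equal to $1$ near $w_j$, with
disjoint compact supports in the part of $\Omega$ where $\rho$ is
strictly psh. Given polynomials $p_j$ and an integer $a\geq 0$, put
  $$G=2(n+a)\sum\chi_j\log|z-w_j|,\ \ \ \ g=\sum\chi_jp_j.$$
Choose $A>0$ such that $A\rho/4+G$ is psh, and then $\delta$ such that
$A\delta q<2$. By Skoda's theorem $e^{-A\varphi}$ is locally
integrable in $\Omega$. The weight $\tau=A\varphi+G$ is bounded from
above and $dd^c\tau\geq(A/4)\,dd^c\rho$. In particular $\tau$ is psh,
and near the support of $\bar\partial g$ it is strictly psh with
$e^{-\tau}$ integrable. H\"ormander's estimate (see \cite{D2}, also
for Skoda's theorem) gives $u$ with $\bar\partial u=\bar\partial g$
and $\int_\Omega|u|^2e^{-\tau}d\lambda<\infty$. Then
$g-u\in A^2(\Omega)$. Near $w_j$ the function $u$ is holomorphic and
$|u|^2|z-w_j|^{-2(n+a)}$ is integrable, so $g-u$ and $p_j$ have the
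same jet of order $a$ there.

Thus \eqref{star} implies iv), and so iii). Together with the first
step this also proves the last assertion of the theorem.

\medskip
{\sl v) implies i).} Choose $w$ such that the function in v) is finite
at $w$ and strictly psh near it. For every line $L$ through $w$ it is
subharmonic, nonconstant and bounded from above on the component of
$L\cap\Omega$ containing $w$. Hence $L\setminus\Omega$ is not polar.

\medskip
{\sl iii) implies ii).} Suppose that ii) fails for subspaces
$\Lambda_j=\P(W_j)$. Points have capacity zero, so we may assume that
$\dim\Lambda_j\geq 1$. Choose a basis $P_0,\dots,P_m$ in each $W_j$
and let $\pi$ be a maximal algebraically independent system among all
the quotients $P_i/P_0$. It has $k\leq\sum\dim\Lambda_j<n$ components.
Its leaves are Zariski open subsets of affine subspaces of positive
dimension, so $p_g(\pi)=0$. The elements of $E_1\cap\Lambda_j$ are
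vertical by \eqref{vert}. By Lemma \ref{evans} the zero sets of the
remaining elements of $E_1$ cover a pluripolar set. Proposition
\ref{zero} gives $A^2(\Omega)=\{0\}$.

\medskip
{\sl ii) implies \eqref{star}.} The linear algebra in this step is a
form of Lov\'asz's rank formula for generic hyperplane sections of a
family of subspaces \cite{L}; we give a direct argument. Suppose that
$\Sigma=\C^n$. Let $\pi$ be a maximal algebraically independent system
of quotients $P/Q$ with $P,Q$ in a common essential subspace. It has
$k<n$ components. Call nonzero $P,Q\in\mathcal P_1$ equivalent if
$d(P/Q)\wedge d\pi\equiv 0$. Every equivalence class, with $0$ added,
is a linear subspace, and every essential subspace lies in one of
them. We claim that for distinct classes $W_1,\dots,W_q$
\begin{equation}\label{rank}
  \sum_j(\dim W_j-1)\leq k.
\end{equation}

Pick nonzero $P_j\in W_j$ and $z\in U$ at which all $P_j$ and all
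$d(P_i/P_j)\wedge d\pi$, $i\neq j$, are nonzero. Then there is a
holomorphic vector field $\xi$ near $z$, tangent to the leaves, for
which the functions $\lambda_j=\xi P_j/P_j$ take distinct values at
$z$. For $Q\in W_j$ we have $\xi Q=\lambda_jQ$. If also $Q(z)=0$,
differentiation at $z$ gives, since $Q$ is affine,
  $$dQ\circ\xi'(z)=\lambda_j(z)\,dQ.$$
The spaces $\{dQ\colon Q\in W_j,\ Q(z)=0\}$, of dimension
$\dim W_j-1$, therefore lie in distinct eigenspaces of the transpose
of $\xi'(z)$, and their sum is direct. They are contained in the span
of $d\pi_1(z),\dots,d\pi_k(z)$, because $dQ=P_j\,d(Q/P_j)$ at $z$.
This proves \eqref{rank}.

Hence there are finitely many classes $W_j$ of dimension at least two,
and the spaces $\Lambda_j=\P(W_j)$ satisfy $\sum\dim\Lambda_j<n$. By
\eqref{ess} the set $E_1\setminus\bigcup\Lambda_j$ has capacity zero,
so ii) fails. \qed

\end{document}
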